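\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\wmin}{w_{\mathrm{min}}}
\newcommand{\wmax}{w_{\mathrm{max}}}
\newcommand{\Search}{\mathsf{Search}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\poly}{poly}

\title{A Short Proof of Small-Space Spectral Sparsification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Doron, Murtagh, Vadhan, and Zuckerman that an $\eps$-spectral sparsifier with $O(n^{1+2/k}(\log n)/\eps^2)$ edges can be found deterministically in space $O(k\log(NW)+\log(NW)\log\log(NW))$. Here $n$ is the number of vertices, $N$ is the input length, and $W$ is the ratio of the extreme edge weights.

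The algorithm takes one constant-factor approximation $P$ to the pseudoinverse of the Laplacian $L$. It outputs the first bounded-independence sample $\tL$ for which the trace of a fixed even power of $P(\tL-L)$ is small. This one number both certifies the sample and shows that a good sample exists. The proof needs no tester for spectral approximation, no high-accuracy solver, and no imported matrix concentration theorem.
\end{abstract}

\section{Introduction}

To sparsify a weighted graph $G$ is to replace it by a graph $H$ that has few edges and behaves like $G$. In the spectral version of the problem, due to Spielman and Teng \cite{ST04}, the Laplacians $L$ of $G$ and $\tL$ of $H$ must satisfy
\[
(1-\eps)L\preceq \tL\preceq(1+\eps)L .
\]
We then write $\tL\approx_\eps L$ and call $H$ an \emph{$\eps$-spectral sparsifier} of $G$. This paper is about finding $H$ with no randomness and very little memory.

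\subsection{Background}

Spielman and Srivastava \cite{SS08} obtained sparsifiers with $O(n\log n/\eps^2)$ edges by sampling edges according to their effective resistances. Batson, Spielman, and Srivastava \cite{BSS12} reached $O(n/\eps^2)$ edges in deterministic polynomial time, with a greedy algorithm that remembers its earlier choices.

Doron, Murtagh, Vadhan, and Zuckerman \cite{DMVZ20} gave a deterministic algorithm that runs in small space. They sample with bounded independence and try all seeds, and their proof has four parts:
\begin{enumerate}
\item an analysis of sampling with exact resistances, through a matrix moment inequality of Chen, Gittens, and Tropp \cite{CGT12};
\item a second analysis for approximate resistances and truncated probabilities;
\item a tester that distinguishes $\tL\approx_\eps L$ from $\tL\not\approx_{\eps\sqrt{1+\alpha}}L$, with its own perturbation analysis;
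\item an extension of the Laplacian solver of Murtagh, Reingold, Sidford, and Vadhan \cite{MRSV17} to weighted graphs at arbitrary accuracy.
\end{enumerate}
We know of no later simplification. Recent deterministic constructions work with other resources. Marcussen, Pyne, and Rubinfeld \cite{MPR26} use catalytic space, and Li and Vaughn \cite{LV26} optimize running time. Both use trace-exponential pessimistic estimators in the style of Wigderson and Xiao \cite{WX08}.

\subsection{Our Main Result}

We reprove the main theorem of \cite{DMVZ20} (Theorems 1.2 and 5.1 there), with slightly better bounds.

\begin{theorem}[see also Theorem~\ref{thm:search}]\label{thm:main}
Given a connected, weighted, undirected graph $G$ on $n$ vertices, an integer $k\ge1$, and $\eps>0$, a deterministic algorithm can output an $\eps$-spectral sparsifier of $G$ with
\[
O\bigl(\min\{k,\log n\}\cdot n^{1+1/k}/\eps^2\bigr)
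\]
edges in space $O(k\log n+\log(NW)\log\log(NW))$. Here $N$ is the bitlength of the input and $W=\wmax/\wmin$ is the ratio of the largest edge weight to the smallest.
\end{theorem}

Since $n\le N$, this implies the bounds quoted in the abstract. The exponent $1/k$ in place of $2/k$ only reflects our use of $2k$-wise independence. The contribution is the proof, which occupies Sections~\ref{sec:moment} and~\ref{sec:algorithm}.

Apart from standard facts, we use one earlier result: the solver of \cite{MRSV17}, for multigraphs and at a fixed constant accuracy. The original proof also takes this solver as given. To leave nothing hidden, Appendix~\ref{app:solver} proves the case we need.

\subsection{Techniques}

A tester has to accept every good sparsifier. A search needs less: whatever it accepts must be good, and it must accept something. A trace moment meets both requirements. Fix a matrix $P$ within a constant factor of the pseudoinverse $L^+$ and an even integer $q$, and consider
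\[
\Phi(\tL)=\Tr\bigl[(P(\tL-L))^q\bigr].
\]
This is the sum of the $q$-th powers of the eigenvalues of $P^{1/2}(\tL-L)P^{1/2}$, so a small value certifies $\tL\approx_\eps L$. It is also a polynomial of degree $q$ in the sample, so $q$-wise independence determines its mean. A bound on the mean therefore shows that some seed is accepted. This removes part 3 above.

We define the sampling probabilities from $P$ as well, and carry out the entire analysis in terms of $P$. The difference between $P$ and $L^+$ is then paid for once, as a constant in the acceptance threshold. This removes part 2, and reduces part 4 to rounding each weight within a factor of two. Finally, we sample with replacement from a table of prime length. The probabilities are then exact, and the number of edges is bounded for every seed.

\paragraph{Sources of the ideas.}
The plan of bounding a trace moment under bounded independence and enumerating seeds is that of \cite{DMVZ20}, whose tester also computes traces of matrix powers. Sampling with replacement by approximate resistances is from \cite{SS08}. Evaluating the quantity that appears in a concentration proof is the principle behind pessimistic estimators \cite{WX08}, and \cite{MPR26} discuss trace moments as certificates before passing to exponentials. For part 1 we specialize the exchangeable-pairs argument of Mackey, Jordan, Chen, Farrell, and Tropp \cite{MJCFT14}, which in our setting is short enough to give in full. What we add is the observation that a single preconditioner and a single moment can do all of these jobs.

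\subsection{Open Problems}

As in \cite{DMVZ20}, reaching $O(n\log n/\eps^2)$ edges costs us $\Omega(\log^2 n)$ space, and we do not address their question of doing better. In our proof the $\log\log$ factor comes only from computing $P$, so any improvement to that step carries over directly. A recent preprint \cite{Ope26} announces that $\mathsf{L}=\mathsf{BPL}$; we make no use of it.

\section{Preliminaries}

Logarithms are to base $2$. Weighted graphs are simple and have $n\ge2$ vertices. Weights and $\eps$ are positive rationals written in binary.

\subsection{PSD Matrices and Laplacians}

For symmetric matrices, $A\preceq B$ means that $B-A$ is positive semidefinite (PSD). It implies $CAC\preceq CBC$ for symmetric $C$, and $\Tr[AC]\le\Tr[BC]$ for PSD $C$. If $A$ is positive definite, it also implies $B^{-1}\preceq A^{-1}$.

For an edge $e=\{u,v\}$ of weight $w_e$, let $b_e$ be the difference of the standard basis vectors of $u$ and $v$, and put $L_e=w_eb_eb_e^\top$. The Laplacian is $L=\sum_eL_e$. If the graph is connected, $L$ vanishes on the all-ones vector $\ones$ and is positive definite on $U=\ones^\perp$. Its pseudoinverse $L^+$ vanishes on $\ones$ and inverts $L$ on $U$.

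\subsection{Bounded-Independence Sampling}

Random variables are \emph{$q$-wise independent} if any $q$ or fewer of them are independent. Polynomial interpolation gives the usual construction.

\begin{fact}[\cite{Jof74}]\label{fact:poly}
If $p$ is prime and $f$ is a uniformly random polynomial of degree less than $q$ over $\F_p$, then the values $f(i)$, $i\in\F_p$, are uniform and $q$-wise independent.
\end{fact}

\subsection{Space-Bounded Computation}

Input is read-only, output is write-only, and only the work tapes are counted.

\begin{fact}\label{fact:space}
\leavevmode
\begin{enumerate}
\item An algorithm using space $S\ge\log N$ has output length $2^{O(S)}$. Running a second algorithm, of space $S'$, on that output takes total space $O(S+S')$, by recomputing each output bit when it is needed.
\item Iterated sums and products, quotients, ceilings, and comparisons of rationals can be computed exactly in space logarithmic in the total length of the operands \cite{HAB02}.
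\end{enumerate}
\end{fact}

\section{A Moment Bound Under Bounded Independence}\label{sec:moment}

This section proves the only probabilistic estimate we need. It is a form of the matrix Rosenthal inequality, and the method is that of \cite[Section 7]{MJCFT14}.

\begin{theorem}[trace moment of a sum of PSD matrices]\label{thm:moment}
Let $q\ge2$ be even and $0<\rho\le1/q$. Let $X_1,\dots,X_t$ be $q$-wise independent, finitely supported, random symmetric $n\times n$ matrices with $0\preceq X_i\preceq\rho I$ and $M=\sum_i\E X_i\preceq I$. Then $Z=\sum_iX_i-M$ satisfies
\[
\E\Tr Z^q\le n\,(4q\rho)^{q/2}.
\]
\end{theorem}

We start with a mean value inequality for traces.

\begin{claim}\label{claim:trace}
For symmetric matrices $A,B$ and even $q\ge2$,
\[
\Tr\bigl[(A-B)(A^{q-1}-B^{q-1})\bigr]\le\frac q2\Tr\bigl[(A-B)^2(A^{q-2}+B^{q-2})\bigr].
\]
\end{claim}

\begin{proof}
For scalars $a,b$ this holds because $a^{q-1}-b^{q-1}=(q-1)\int_b^ax^{q-2}\,dx$ and $x^{q-2}$ is convex and nonnegative. For matrices, take orthonormal eigenbases $Au_i=a_iu_i$ and $Bv_j=b_jv_j$. By cyclicity of the trace, both sides expand into terms $\Tr[A^rB^s]=\sum_{i,j}\langle u_i,v_j\rangle^2a_i^rb_j^s$. The inequality is therefore the sum of the scalar inequalities for the pairs $(a_i,b_j)$, with weights $\langle u_i,v_j\rangle^2$.
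\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moment}]
Each term in the expansion of $Z^q$ involves at most $q$ of the $X_i$, so we may assume that they are fully independent. Let $X_i'$ be an independent copy of $X_i$, put $D_i=X_i-X_i'$, and let $Z_i=Z-D_i$. Exchanging $X_i$ with $X_i'$ preserves the joint distribution, exchanges $Z$ with $Z_i$, and negates $D_i$. Therefore
\begin{align*}
\E\Tr Z^q
&=\sum_i\E\Tr\bigl[D_iZ^{q-1}\bigr] &&\text{($X_i'$ is independent of $Z$)}\\
&=\frac12\sum_i\E\Tr\bigl[D_i(Z^{q-1}-Z_i^{q-1})\bigr] &&\text{(exchange)}\\
&\le\frac q2\sum_i\E\Tr\bigl[D_i^2Z^{q-2}\bigr] &&\text{(Claim~\ref{claim:trace}, then exchange).}
\end{align*}
Now $D_i^2\preceq2X_i^2+2(X_i')^2\preceq2\rho(X_i+X_i')$, and $Z^{q-2}$ is PSD. Since $\sum_iX_i=Z+M$, while $\sum_iX_i'$ is independent of $Z$ with mean $M\preceq I$, we get
\[
\E\Tr Z^q\le q\rho\,\E\Tr\bigl[(Z+2M)Z^{q-2}\bigr]\le q\rho\,\E\Tr\bigl[Z^{q-1}+2Z^{q-2}\bigr].
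\]
Let $\lambda$ be a uniformly random eigenvalue of the random matrix $Z$, and let $\mu=(\E\lambda^q)^{1/q}$, so that $\E\Tr Z^q=n\mu^q$. Jensen's inequality gives $\E|\lambda|^j\le\mu^j$ for $0\le j\le q$, and the last display yields $\mu^2\le q\rho(\mu+2)$. As $q\rho\le1$, this forces $\mu\le2$, and hence $\mu^2\le4q\rho$.
\end{proof}

\begin{remark}
Although we will not need it, the sampling theorem of \cite[Theorem 3.1]{DMVZ20} also follows. Let $0<\eps,\delta<1$ and $s\ge4q(n/\delta)^{2/q}/\eps^2$. Keep the edges $q$-wise independently with probabilities $p_e=\min\{1,s\Tr[L^+L_e]\}$, dividing each kept weight by $p_e$. For edges with $p_e<1$, let $X_e$ be $(L^+)^{1/2}L_e(L^+)^{1/2}/p_e$ if $e$ is kept and $0$ otherwise. Theorem~\ref{thm:moment} with $\rho=1/s$ gives $\E\Tr Z^q\le\delta\eps^q$, and $\sum_ep_e\le sn$. By Markov's inequality, with probability at least $1-2\delta$ the sample is an $\eps$-spectral sparsifier with at most $sn/\delta$ edges.
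\end{remark}

\section{Finding a Sparsifier in Small Space}\label{sec:algorithm}

We now analyze the algorithm $\Search$ of Figure~\ref{fig:search}.

\begin{theorem}[sparsification by a trace test]\label{thm:search}
Let $G$ be a connected weighted graph on $n$ vertices, let $q\ge2$ be even, and let $0<\eps<1$. Then $\Search(G,q,\eps)$ outputs an $\eps$-spectral sparsifier of $G$ with at most
\[
t^*=\bigl\lceil1024\,q\,n^{1+2/q}/\eps^2\bigr\rceil
\]
edges, and runs in space $O(q\log n+\log(NW)\log\log(NW))$.
\end{theorem}

\begin{figure}[ht]
\centering
\fbox{\parbox{0.92\textwidth}{
$\Search(G,q,\eps)$
\begin{enumerate}
\item Let $P$ be the matrix of Lemma~\ref{lem:P}, and let $p$ be the least prime with $p\ge2n^2$.
\item For each edge $e$, set $c_e=\lceil n\Tr[PL_e]\rceil$. Form a table $Y_0,\dots,Y_{p-1}$ that lists $c_e$ copies of $(p/c_e)L_e$ for each edge $e$ in turn, followed by zero matrices.
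\item For $t=1,\dots,n^2$ and each polynomial $f$ of degree less than $q$ over $\F_p$, set
\[
\tL=\frac1t\sum_{i=1}^tY_{f(i)} .
\]
If $\Phi(\tL)=\Tr[(P(\tL-L))^q]\le(\eps/8)^q$, output the graph with Laplacian $\tL$ and halt.
\item Output $G$.
\end{enumerate}}}
\caption{The algorithm. Each candidate $\tL$ is the Laplacian of a reweighted subgraph of $G$ with at most $t$ edges.}
\label{fig:search}
\end{figure}

\subsection{The Preconditioner}

We use the following case of \cite[Theorem 3.1]{MRSV17}, which is also proved in Appendix~\ref{app:solver}.

\begin{theorem}[\cite{MRSV17}]\label{thm:solver}
Given a connected undirected loopless multigraph with Laplacian $L$, as a list of edges of bitlength $N$, one can deterministically compute a symmetric rational matrix $Q$ with $\frac12L^+\preceq Q\preceq2L^+$ in space $O(\log N\log\log N)$.
\end{theorem}

\begin{lemma}\label{lem:P}
Given a connected weighted graph with Laplacian $L$, one can deterministically compute a symmetric rational matrix $P$ with $\frac18L^+\preceq P\preceq L^+$ in space $O(\log(NW)\log\log(NW))$.
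\end{lemma}

\begin{proof}
Replace each edge $e$ by $\lceil w_e/\wmin\rceil$ parallel edges of weight one. The resulting list has length $\poly(NW)$ and can be produced in space $O(\log(NW))$. Edge by edge, its Laplacian $\widehat L$ satisfies $L\preceq\wmin\widehat L\preceq2L$. Apply Theorem~\ref{thm:solver} to this multigraph and take $P=Q/(2\wmin)$.
\end{proof}

Such a $P$ vanishes on $\ones$ and is positive definite on $U$. All that we use about it is
\begin{equation}\label{eq:P}
L\preceq P^{-1}\preceq8L\quad\text{on }U .
\end{equation}
In particular $P^{1/2}LP^{1/2}\preceq I$, so $\sum_e\Tr[PL_e]\le n$. Hence $\sum_ec_e\le n^2+\binom n2\le p$, and the table has room for all its entries. Each $c_e$ is positive, so the average of the table is exactly $L$. By Bertrand's postulate, $p\le4n^2$.

\subsection{The Trace Test}

For a candidate $\tL$, put $Z=P^{1/2}(\tL-L)P^{1/2}$. By cyclicity of the trace, $\Phi(\tL)=\Tr Z^q$.

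\begin{lemma}[accepted candidates are good]\label{lem:sound}
If $\Phi(\tL)\le(\eps/8)^q$, then $\tL\approx_\eps L$.
\end{lemma}

\begin{proof}
Since $q$ is even, every eigenvalue of $Z$ lies in $[-\eps/8,\eps/8]$. On $U$, we multiply by $P^{-1/2}$ on both sides and use \eqref{eq:P} to get $\pm(\tL-L)\preceq(\eps/8)P^{-1}\preceq\eps L$. Both Laplacians vanish on $\ones$.
\end{proof}

\begin{lemma}[some candidate is accepted]\label{lem:complete}
If $t^*\le n^2$, then for $t=t^*$ some polynomial $f$ gives $\Phi(\tL)\le(\eps/8)^q$.
\end{lemma}

\begin{proof}
Choose $f$ uniformly at random and let $X_i=\frac1tP^{1/2}Y_{f(i)}P^{1/2}$ for $1\le i\le t$. Since $t<p$, Fact~\ref{fact:poly} shows that the $X_i$ are $q$-wise independent and that $\sum_i\E X_i=P^{1/2}LP^{1/2}\preceq I$. Each $X_i$ is PSD, and it is either zero or, for some edge $e$, has trace
\[
\frac{p\Tr[PL_e]}{t\,c_e}\le\frac{p}{tn}\le\frac{4n}{t}.
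\]
So Theorem~\ref{thm:moment} applies with $\rho=4n/t\le1/q$, and gives
\[
\E\Phi(\tL)\le n\Bigl(\frac{16qn}{t}\Bigr)^{q/2}\le\Bigl(\frac\eps8\Bigr)^q .\qedhere
\]
\end{proof}

\subsection{Completing the Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:search}]
The output is either $G$ or an accepted candidate, so it is an $\eps$-spectral sparsifier by Lemma~\ref{lem:sound}. If $t^*\le n^2$, then by Lemma~\ref{lem:complete} the algorithm halts in Step 3 with $t\le t^*$. Otherwise every possible output has at most $n^2<t^*$ edges.

For the space bound, let $S=q\log n+\log(NW)\log\log(NW)$. We store only $p$, $t$, and the coefficients of $f$, in $O(q\log n)$ bits, and recompute everything else on demand. By Lemma~\ref{lem:P}, $P$ is computable in space $O(S)$. From $P$ and the input, the table, the candidate $\tL$, and the matrix $A=P(\tL-L)$ are obtained by a constant number of rounds of exact arithmetic and counting. Two more rounds give
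\[
\Phi(\tL)=\sum_{i_1,\dots,i_q\in[n]}A_{i_1i_2}A_{i_2i_3}\cdots A_{i_qi_1},
\]
a sum of $n^q=2^{O(S)}$ products. Every round acts on a string of length $2^{O(S)}$. By Fact~\ref{fact:space}, both the test and the output take space $O(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\eps\ge1$, output the graph with no edges. Otherwise run $\Search$ with $q=2\min\{k,\lceil\log n\rceil\}$. Then $q\le2k$, $q=O(\log n)$, and $n^{2/q}\le\max\{n^{1/k},2\}$, so Theorem~\ref{thm:search} gives both bounds.
\end{proof}

\appendix
\section{The Solver at Fixed Accuracy}\label{app:solver}

A reader who accepts \cite{MRSV17} can skip this appendix. The argument is theirs: it combines the derandomized square \cite{RV05} with an identity of Peng and Spielman \cite{PS14}. In place of general expanders we use a small-bias set of \cite{AGHP92}, as Yang \cite{Yan26} also does.

\begin{proof}[Proof of Theorem~\ref{thm:solver}]
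Let the multigraph have $n$ vertices and $m$ edges. Choose $T=O(\log N)$ with $(4/3)^T\ge108n^2mT^2$, and a prime $r$ between $27T^2$ and $54T^2$. Let $d=r^\ell$ be the least power of $r$ that is at least $2m$. Then $(4/3)^T\ge n^2d$ and $\ell\le T$. Put $\eta=1/(9T)$.

\medskip\noindent\emph{Squaring.}
For each level $0\le i\le T$ we define permutation matrices $\pi_a$ indexed by $a\in\F_r^{\ell+2i}$, and write $M_i$ for their average. At level $0$, give the edges distinct labels. Let $\pi_a$ swap the endpoints of the edge labeled $a$, or be $I$ if there is no such edge. Then $M_0=I-L/d$, which is PSD because $L\preceq2mI$. For a label $a\in\F_r^j$ at level $i$ and $y,z\in\F_r$, define
\[
\pi_{(a,y,z)}=\pi_{a+g}^{-1}\,\pi_a,\qquad\text{where } g=z\cdot(1,y,\dots,y^{j-1}).
\]
For uniform $y,z$, the vectors $g$ and $-g$ have the same distribution, so every $M_i$ is symmetric. We claim that
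\begin{equation}\label{eq:square}
(1-\eta)(I-M_i^2)\preceq I-M_{i+1}\preceq I-M_i^2 .
\end{equation}
Fix a real vector $x$ and expand $h(a)=\pi_ax$ in the characters $\chi_\sigma$ of $\F_r^j$. Then $\widehat h(0)=M_ix$, and Parseval's identity gives
\[
x^\top(I-M_i^2)x=\sum_{\sigma\ne0}\|\widehat h(\sigma)\|^2,
\qquad
x^\top(I-M_{i+1})x=\sum_{\sigma\ne0}\bigl(1-\E\chi_\sigma(g)\bigr)\|\widehat h(\sigma)\|^2 .
\]
Averaging over $z$ shows that $\E\chi_\sigma(g)$ is the probability that $y$ is a root of the polynomial with coefficient vector $\sigma$. For $\sigma\neq0$ this lies between $0$ and $j/r\le3T/r\le\eta$, which proves \eqref{eq:square}. In particular, every $M_i$ is PSD.

\medskip\noindent\emph{Mixing.}
Each $M_i$ preserves $U$, and we now work on $U$. Let $\gamma_i$ be the least eigenvalue of $I-M_i$. A unit vector $x\in U$ has two coordinates that differ by at least $1/\sqrt n$. Cauchy--Schwarz along a path between them gives $x^\top Lx\ge1/n^2$, so $\gamma_0\ge1/(n^2d)$. By \eqref{eq:square},
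\[
\gamma_{i+1}\ge\tfrac89\gamma_i(2-\gamma_i)\ge\min\bigl\{\tfrac43\gamma_i,\tfrac23\bigr\}.
\]
Hence all $\gamma_i$ are positive and $\frac23I\preceq I-M_T\preceq I$.

\medskip\noindent\emph{Inverting.}
Put $Q_T=I$ and $Q_i=\frac12\bigl(I+(I+M_i)Q_{i+1}(I+M_i)\bigr)$. Comparing with the identity
\[
(I-M_i)^{-1}=\tfrac12\bigl(I+(I+M_i)(I-M_i^2)^{-1}(I+M_i)\bigr)
\]
and using \eqref{eq:square}, we obtain by downward induction on $i$ that
\[
\tfrac23(I-M_i)^{-1}\preceq Q_i\preceq(1-\eta)^{-(T-i)}(I-M_i)^{-1}.
\]
We have $(1-\eta)^T\ge8/9$ and $(I-M_0)^{-1}=dL^{-1}$ on $U$. So $Q=\Pi Q_0\Pi/d$ is as required, where $\Pi=I-\ones\ones^\top/n$.

\medskip\noindent\emph{Space.}
A label has $O(T\log r)$ bits. To apply $\pi_{(a,y,z)}$ or its inverse to a vertex, we make two recursive calls, adding $g$ to $a$ in place before one of them and subtracting it afterwards. This needs $O(1)$ bits per level and $O(\log N)$ bits of shared scratch space. Counting over all labels therefore computes $M_0,\dots,M_T$ in space $O(\log N\log\log N)$.

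Unrolled, $Q_0$ is a weighted sum of $T+1$ products, each of at most $2T$ matrices $I+M_i$. All denominators in these products are powers of $r$, and all partial products have bitlength $\poly(N)$. Multiplying along a balanced binary tree takes $O(\log N)$ space at each of $O(\log T)$ levels, which is again $O(\log N\log\log N)$.
\end{proof}

\end{document}
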